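\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\title[A Short Proof of the Noncommutative MGM Equivalence]
{Flasque Bimodules, Adjoint Functors, and a Short Proof of the
Noncommutative MGM Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Mathematics Subject Classification} 2020.
Primary: 16E35; Secondary: 16S90, 13D45, 18A40.}
\keywords{Torsion classes, derived torsion, derived completion.}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{conv}[equation]{Convention}
\numberwithin{equation}{section}

\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\R}{\mathrm{R}}
\newcommand{\siR}{\sigma^{\mathrm{R}}}
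\newcommand{\K}{\mathbb{K}}
\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{\mathrm{L}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\en}{\mathrm{en}}
\newcommand{\cD}{\mathsf{D}}
\newcommand{\cK}{\mathsf{K}}
\newcommand{\cM}{\mathsf{M}}
\newcommand{\cT}{\mathsf{T}}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Kos}{\operatorname{K}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\iso}{\xrightarrow{\simeq}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\begin{abstract}
Let $A$ be a ring, flat over a commutative base ring, and let $\cT$ be a
weakly stable, quasi-compact, finite dimensional torsion class of $A$-modules.
The {\em Noncommutative MGM Equivalence} of Vyas and Yekutieli identifies the
derived $\cT$-torsion complexes with the derived $\cT$-complete ones.

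We give a short proof of this theorem in its full form, for unbounded complexes
of bimodules. It consists of a projection formula for modules, obtained by
dimension shifting, and an argument with the Yoneda Lemma. The other three main
theorems of Vyas and Yekutieli are recovered as well. For their theorem on
symmetric derived torsion, quasi-compactness turns out to be unnecessary.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $\fa$ be a weakly proregular ideal in a commutative ring. Derived
$\fa$-adic completion is then right adjoint to derived $\fa$-torsion, and the
two functors restrict to an equivalence between their essential images. This is
the {\em MGM Equivalence}, named after Matlis, Greenlees and May; see \cite{PSY}
for the theorem and its history, and \cite{DG} for a related approach.
R.~Vyas and A.~Yekutieli \cite{VY} showed that weak proregularity amounts to a
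property of the $\fa$-torsion class, {\em weak stability}, which makes sense
over any ring. With it they extended the equivalence to noncommutative rings.
A graded version is developed in \cite[Chapter 16]{Ye}, and further examples are
in \cite{Vy}.

{\em Our aim is a simpler proof of this noncommutative equivalence, with no loss
of generality.}

Fix flat central rings $A$ and $B$ over a commutative ring $\K$, and a torsion
class $\cT$ of left $A$-modules, with torsion functor $\Ga$. The terminology is
recalled in Section \ref{sec:tors}. The derived functor $\R\Ga$ acts on the
unbounded derived category $\cD(A \ot B^{\op})$ of $A$-$B$-bimodules. Put
\[ P := \R\Ga(A) \in \cD(A \ot A^{\op}), \qquad G_{\cT} := \RHom_A(P, -) . \]
A complex $M$ is {\em derived $\cT$-torsion} when the canonical morphism
$\R\Ga(M) \to M$ is invertible, and {\em derived $\cT$-complete} when the
canonical morphism $M \to G_{\cT}(M)$ is invertible.

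\begin{thm}[Noncommutative MGM Equivalence, \cite{VY}] \label{thm:intro-mgm}
Suppose $\cT$ is weakly stable, quasi-compact and finite dimensional. Then
$\R\Ga$ is left adjoint to $G_{\cT}$, and both functors are idempotent. Their
essential images are the categories of derived $\cT$-torsion and of derived
$\cT$-complete complexes, respectively, and they restrict to mutually
quasi-inverse triangulated equivalences between these categories.
\end{thm}

This is \cite[Theorem 8.4]{VY}; the case $B = \K$ is \cite[Theorem 0.6]{VY}.
It is stated in detail as Theorem \ref{thm:mgm}, and Sections
\ref{sec:adj}--\ref{sec:mgm} contain the whole proof. The only outside input is
the standard theory of resolutions and derived functors.

The proof has three steps.
\begin{itemize}
\item For $E$ a flasque bimodule and $V$ a flat module, $E \ot_A V$ is flasque
and $\Ga(E \ot_A V) = \Ga(E) \ot_A V$. So if $J$ is an injective bimodule
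resolution of $A$, and $L$ is a K-projective complex of projective bimodules,
then
\[ \R\Ga(L) \cong \Ga(J \ot_A L) = \Ga(J) \ot_A L . \]
Thus $\R\Ga \cong P \Lot_A (-)$, and $G_{\cT}$ is its right adjoint.

\item By weak stability, the equality $\Ga \circ \Ga = \Ga$ passes to $\R\Ga$.

\item Everything else holds for any idempotent copointed functor that has a
right adjoint, on any category.
\end{itemize}

Let us compare this with the proof in \cite{VY}. There one shows that $\R\Ga$
commutes with direct sums of unbounded complexes, builds a comparison morphism
$P \Lot_A M \to \R\Ga(M)$, and reduces its invertibility to $B = \K$ and then,
by a generation argument, to $M = A$ (Theorems 1.11 and 7.13). Next one proves
that $P$ is an idempotent object of a monoidal category (Theorem 7.19),
transfers this to the two functors, compares their kernels, and concludes with
distinguished triangles (Section 6). None of these stages is needed here. We do
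keep the acyclicity lemma and the idempotence of $\R\Ga$
\cite[Lemma 1.5 and Theorem 2.6]{VY}, and we include short proofs of both.

The devices we use have precedents. Computing derived torsion on $J \ot_A L$ is
modelled on local duality for connected graded algebras over a field, due to
M.~Van den Bergh \cite{VdB} and P.~J{\o}rgensen \cite{Jo}. Proving that a tensor
product is acyclic by means of a left resolution and a bound on cohomological
dimension is a device from the construction of Verdier duality
\cite[Section 3.1]{KS}. The third step is known category theory, going back to
S.~Eilenberg and J.C.~Moore \cite{EM} and to G.M.~Kelly and F.W.~Lawvere
\cite{KL}; see also \cite{BKQ}. Our contribution is the observation that these
devices suffice, in the full generality of \cite{VY}.

The paper \cite{VY} has three further main theorems, and we prove them too. The
representability of derived torsion is the first step above (Theorem
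\ref{thm:rep}). The comparison of weak stability with weak proregularity is
Theorem \ref{thm:wpr}. The remaining one comes out in a stronger form.

\begin{thm}[Symmetric Derived Torsion] \label{thm:intro-sym}
Let $\cT$ and $\cS$ be weakly stable torsion classes of left $A$-modules and of
right $B$-modules, respectively, and let $M \in \cD(A \ot B^{\op})$. Suppose
that both classes are finite dimensional, or that $M$ has bounded below
cohomology. If all cohomologies of $\R\Ga_{\cT}(M)$ and $\R\Ga_{\cS}(M)$ are
torsion for both classes, then $\R\Ga_{\cT}(M) \cong \R\Ga_{\cS}(M)$
canonically.
\end{thm}

See Theorem \ref{thm:sym} for the precise statement, and Remark \ref{rem:sym}
for the comparison with earlier versions.

\section{Adjoint Idempotent Functors} \label{sec:adj}

In this section $\cD$ is an arbitrary category.

\begin{dfn}
A {\em copointed functor} $(F, \si)$ on $\cD$ is an endofunctor $F$ together
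with a morphism $\si : F \to \Id$. It is {\em idempotent} if $\si_{FM}$ and
$F(\si_M)$ are invertible for all $M$. We write $\cD_F$ for the full subcategory
of those $M$ for which $\si_M$ is invertible.

Reversing arrows gives the notion of a {\em pointed functor} $(G, \tau)$, where
$\tau : \Id \to G$, of its idempotence, and of the subcategory $\cD_G$.
\end{dfn}

\begin{lem} \label{lem:univ}
Let $(F, \si)$ be idempotent. Then $\cD_F$ is the essential image of $F$, and
for $X \in \cD_F$ and $N \in \cD$ the map
\[ \Hom(X, FN) \to \Hom(X, N), \qquad g \mapsto \si_N \circ g \]
is bijective.
\end{lem}

\begin{proof}
The subcategory $\cD_F$ is closed under isomorphisms, it contains every $FM$,
and $X \cong FX$ for $X \in \cD_F$. This is the first assertion. A morphism
$f : X \to N$ has the preimage $F(f) \circ \si_X^{-1}$. Finally,
$\si_N \circ g$ determines $F(g)$, because $F(\si_N)$ is invertible; and $F(g)$
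determines $g = \si_{FN} \circ F(g) \circ \si_X^{-1}$.
\end{proof}

\begin{prop} \label{prop:formal}
Let $(F, \si)$ be an idempotent copointed functor and $(G, \tau)$ a pointed
functor on $\cD$. Suppose there is an adjunction
$\Phi : \Hom(FM, N) \iso \Hom(M, GN)$ such that
\begin{equation} \label{eqn:mate}
\Phi(f \circ \si_M) = \tau_N \circ f \quad \text{for all } f : M \to N .
\end{equation}
Then $(G, \tau)$ is idempotent, $\cD_G$ is the essential image of $G$, and
$F : \cD_G \to \cD_F$ is an equivalence with quasi-inverse $G$.
\end{prop}

\begin{proof}
For $v : FM \to N$, formula (\ref{eqn:mate}) and the naturality of $\Phi$ give
\begin{align*}
\tau_{GN} \circ \Phi(v) & = \Phi \bigl( \Phi(v) \circ \si_M \bigr)
 = \Phi \Phi \bigl( v \circ F(\si_M) \bigr) , \\
G(\tau_N) \circ \Phi(v) & = \Phi(\tau_N \circ v)
 = \Phi \Phi (v \circ \si_{FM}) .
\end{align*}
As functions of $v$, the right sides are bijections
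$\Hom(FM, N) \to \Hom(M, GGN)$. By the Yoneda Lemma, $\tau_{GN}$ and
$G(\tau_N)$ are invertible. So $(G, \tau)$ is idempotent, and the dual of Lemma
\ref{lem:univ} applies to it. In particular $\cD_G$ is the essential image of
$G$.

Next, for $u : FM \to FN$ and $w : FGM \to N$ we have
\[ G(\si_N) \circ \Phi(u) = \Phi(\si_N \circ u), \qquad
\Phi \bigl( w \circ F(\tau_M) \bigr) = \Phi(w) \circ \tau_M . \]
The right sides are bijective functions of $u$ and of $w$, by Lemma
\ref{lem:univ} and its dual. Using the Yoneda Lemma again, $G(\si_N)$ and
$F(\tau_M)$ are invertible for all $N$ and $M$. We obtain natural isomorphisms
\[ \tau_N^{-1} \circ G(\si_N) : GFN \iso N, \qquad
F(\tau_M) \circ \si_M^{-1} : M \iso FGM \]
for $N \in \cD_G$ and $M \in \cD_F$.
\end{proof}

\section{Torsion Classes and Flasque Modules} \label{sec:tors}

Here we fix notation and prove that derived torsion is idempotent.

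\begin{conv}
$\K$ is a commutative ring, $\ot$ means $\ot_{\K}$, and $A$ and $B$ are central
$\K$-rings that are flat as $\K$-modules. We put $C := A \ot B^{\op}$ and
$A^{\en} := A \ot A^{\op}$. Modules are left modules. The module category,
homotopy category and unbounded derived category of a ring are $\cM(-)$,
$\cK(-)$ and $\cD(-)$.
\end{conv}

We use the following standard facts about resolutions; see \cite{Sp} or
\cite{Ye}. Every complex of $C$-modules has a resolution $M \to I$ by a
K-injective complex of injective modules, and a resolution $L \to M$ by a
K-projective complex of projective modules. The complexes of either kind form a
full subcategory of $\cK(C)$ that is equivalent to $\cD(C)$. Morphisms into $I$,
or out of $L$, are the same in $\cK(C)$ as in $\cD(C)$, and $L$ is K-flat.

Since $B$ is flat over $\K$, the ring $C$ is flat over $A$ on both sides. The
identities $\Hom_A(-, I) \cong \Hom_C(C \ot_A -, I)$ and
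$(-) \ot_A L \cong (- \ot_A C) \ot_C L$ therefore show:
\begin{equation} \label{eqn:rest}
\begin{aligned}
& I \text{ is K-injective over } A, \text{ with terms injective over } A ; \\
& L \text{ is K-flat over } A, \text{ with terms flat over } A .
\end{aligned}
\end{equation}

A {\em torsion class} $\cT \subseteq \cM(A)$ is a class closed under direct
sums, extensions, submodules and quotients. The largest submodule of $M$ lying
in $\cT$ is written $\Ga(M)$ or $\Ga_{\cT}(M)$, and $\si_M : \Ga(M) \to M$ is
the inclusion. The functor $\Ga$ is left exact.

\begin{dfn}[\cite{YZ}, \cite{VY}]
An $A$-module $E$ is {\em flasque} if $\R^q\Ga(E) = 0$ for all $q \geq 1$. The
torsion class $\cT$ is
\begin{enumerate}
\item {\em weakly stable} if $\Ga$ takes injective modules to flasque modules;
\item {\em quasi-compact} if each $\R^q\Ga$, $q \geq 0$, commutes with direct
sums of modules;
\item {\em finite dimensional} if there is $d \geq 0$ such that $\R^q\Ga = 0$
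on $\cM(A)$ for all $q > d$.
\end{enumerate}
A bimodule is called flasque if its underlying left $A$-module is flasque.
\end{dfn}

Being functorial, $\Ga$ takes $C$-modules to $C$-modules. Its derived functor
on $\cD(C)$ is $\R\Ga(M) := \Ga(I)$, with $M \to I$ as above. There are natural
morphisms
\[ \Ga(M) \xrightarrow{\ \xi_M\ } \R\Ga(M) \xrightarrow{\ \siR_M\ } M ,
\qquad \siR_M \circ \xi_M = \si_M , \]
in $\cD(C)$. The first is $\Ga(M) \to \Ga(I)$, and the second is
$\Ga(I) \subseteq I \cong M$.

\begin{lem} \label{lem:shift}
Assume $\cT$ is finite dimensional.
\begin{enumerate}
\item Let $\cdots \to E_1 \to E_0 \to Z \to 0$ be an exact sequence of
$A$-modules with all $E_i$ flasque. Then $Z$ is flasque, and the sequence
remains exact after applying $\Ga$.

\item If $X$ is a complex of flasque $C$-modules, then $\xi_X$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Break the sequence into short exact sequences
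$0 \to Z_{i+1} \to E_i \to Z_i \to 0$, with $Z_0 = Z$. For $q \geq 1$,
\[ \R^q\Ga(Z_i) \cong \R^{q+1}\Ga(Z_{i+1}) \cong \cdots \cong
\R^{q+d}\Ga(Z_{i+d}) = 0 . \]
So each $Z_i$ is flasque, and $\Ga$ preserves each of the short exact sequences.

\medskip \noindent
(2) The cone $Y$ of the resolution $X \to I$ is acyclic, and by
(\ref{eqn:rest}) its terms are flasque. Applying (1) to the sequences
$\cdots \to Y^{i-1} \to Y^i \to \operatorname{Im}(Y^i \to Y^{i+1}) \to 0$ shows
that $\Ga(Y)$ is acyclic. This is the cone of $\Ga(X) \to \Ga(I)$.
\end{proof}

\begin{prop} \label{prop:idem}
If $\cT$ is weakly stable and finite dimensional, then the copointed functor
$(\R\Ga, \siR)$ on $\cD(C)$ is idempotent.
\end{prop}

\begin{proof}
It is enough to consider a K-injective complex $I$ of injective $C$-modules.
The morphism $\xi_I$ identifies $\siR_I$ with $\si_I : \Ga I \to I$, so we must
show that $\siR_{\Ga I}$ and $\R\Ga(\si_I)$ are invertible. The terms of $\Ga I$
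are flasque, by (\ref{eqn:rest}) and weak stability; hence $\xi_{\Ga I}$ is
invertible by Lemma \ref{lem:shift}(2). Now use the equalities
\[ \siR_{\Ga I} \circ \xi_{\Ga I} = \si_{\Ga I} = \id , \qquad
\R\Ga(\si_I) \circ \xi_{\Ga I} = \xi_I \circ \Ga(\si_I) = \xi_I . \qedhere \]
\end{proof}

\section{Representability of Derived Torsion} \label{sec:rep}

In this section we express $\R\Ga$ as a derived tensor product, starting with a
projection formula for modules.

Let $E$ be an $A^{\en}$-module and $V$ an $A$-module. The left module
$\Ga(E) \ot_A V$ is a quotient of a direct sum of copies of $\Ga(E)$, so it lies
in $\cT$. Hence $\si_E \ot \id$ factors through a natural homomorphism
\[ \mu : \Ga(E) \ot_A V \to \Ga(E \ot_A V) . \]

\begin{lem} \label{lem:proj}
Assume $\cT$ is quasi-compact and finite dimensional. If $E$ is flasque and $V$
is flat, then $E \ot_A V$ is flasque and $\mu$ is bijective.
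\end{lem}

\begin{proof}
For free $V$ both claims follow from quasi-compactness. In general take a free
resolution $\cdots \to V_1 \to V_0 \to V \to 0$. As $V$ is flat, the sequence
\[ \cdots \to E \ot_A V_1 \to E \ot_A V_0 \to E \ot_A V \to 0 \]
is exact. By Lemma \ref{lem:shift}(1), $E \ot_A V$ is flasque, and
$\Ga(E \ot_A V)$ is the cokernel of $\Ga(E \ot_A V_1) \to \Ga(E \ot_A V_0)$.
By the free case, $\mu$ identifies this last map with
$\Ga(E) \ot_A V_1 \to \Ga(E) \ot_A V_0$, whose cokernel is $\Ga(E) \ot_A V$.
\end{proof}

Fix an injective resolution $\delta : A \to J$ over $A^{\en}$. Then
\[ P := \R\Ga(A) = \Ga(J), \qquad
\rho := \siR_A = \delta^{-1} \circ \si_J : P \to A \]
in $\cD(A^{\en})$. For $X \in \cD(A^{\en})$ and $M \in \cD(C)$, with resolutions
$L \to M \to I$ as in Section \ref{sec:tors}, formula (\ref{eqn:rest}) lets us
take
\[ X \Lot_A M = X \ot_A L, \qquad \RHom_A(X, M) = \Hom_A(X, I) . \]
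When $X = A$ we identify both objects with $M$.

\begin{thm}[Representability of Derived Torsion] \label{thm:rep}
If $\cT$ is quasi-compact and finite dimensional, there is an isomorphism
\[ \gamma : P \Lot_A (-) \iso \R\Ga \]
of triangulated endofunctors of $\cD(C)$ with
$\siR_M \circ \gamma_M = \rho \Lot_A \id_M$ for all $M$. If $\cT$ is also weakly
stable, this equation determines $\gamma$.
\end{thm}

\begin{proof}
It suffices to define $\gamma$ on K-projective complexes $L$ of projective
$C$-modules. By (\ref{eqn:rest}), each $L^j$ is flat over $A$, and
$\delta \ot \id : L \to J \ot_A L$ is a quasi-isomorphism. By (\ref{eqn:rest})
with $B = A$, each $J^i$ is flasque. The terms of $J \ot_A L$ are direct sums of
the modules $J^i \ot_A L^j$. So Lemma \ref{lem:proj} and quasi-compactness show
that these terms are flasque, and that $\mu$ gives an isomorphism of complexes
of $C$-modules $\Ga(J) \ot_A L \iso \Ga(J \ot_A L)$. Let $\gamma_L$ be the
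composite
\[ \Ga(J) \ot_A L \xrightarrow{\ \mu\ } \Ga(J \ot_A L) \xrightarrow{\ \xi\ }
\R\Ga(J \ot_A L) \xrightarrow{\ \R\Ga(\delta \ot \id)^{-1}\ } \R\Ga(L) . \]
The middle arrow is invertible by Lemma \ref{lem:shift}(2). All three arrows are
natural in $L$ and compatible with translation. Since $\siR$ is natural and
$\siR \circ \xi = \si$,
\[ \siR_L \circ \gamma_L
= (\delta \ot \id)^{-1} \circ \si_{J \ot_A L} \circ \mu
= (\delta \ot \id)^{-1} \circ (\si_J \ot \id) = \rho \Lot_A \id_L . \]
Uniqueness follows from Proposition \ref{prop:idem} and Lemma \ref{lem:univ},
because $P \Lot_A M$ is in the essential image of $\R\Ga$.
\end{proof}

\section{Noncommutative MGM Equivalence} \label{sec:mgm}

We can now assemble the proof of Theorem \ref{thm:intro-mgm}.

\begin{dfn}
On $\cD(C)$ consider the pointed triangulated functor $(G_{\cT}, \tau)$ given by
\[ G_{\cT} := \RHom_A(P, -), \qquad
\tau_M := \RHom_A(\rho, \id_M) : M \to G_{\cT}(M) . \]
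Let $\cD(C)_{\cT\text{-tor}}$ and $\cD(C)_{\cT\text{-com}}$ be the full
triangulated subcategories of those $M$ for which $\siR_M$, respectively
$\tau_M$, is invertible.
\end{dfn}

\begin{thm}[Noncommutative MGM Equivalence] \label{thm:mgm}
Let $A$ and $B$ be flat central $\K$-rings, let $C = A \ot B^{\op}$, and let
$\cT \subseteq \cM(A)$ be a weakly stable, quasi-compact, finite dimensional
torsion class. Then, on $\cD(C)$\textup{:}
\begin{enumerate}
\item $\R\Ga$ is left adjoint to $G_{\cT}$.
\item Both $(\R\Ga, \siR)$ and $(G_{\cT}, \tau)$ are idempotent.
\item The essential image of $\R\Ga$ is $\cD(C)_{\cT\textup{-tor}}$, and that of
$G_{\cT}$ is $\cD(C)_{\cT\textup{-com}}$.
\item $\R\Ga$ and $G_{\cT}$ restrict to mutually quasi-inverse triangulated
equivalences between $\cD(C)_{\cT\textup{-com}}$ and
$\cD(C)_{\cT\textup{-tor}}$.
\end{enumerate}
\end{thm}

\begin{proof}
Take resolutions $L \to M$ and $N \to I$ as in Section \ref{sec:tors}. For any
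complex $X$ of $A^{\en}$-modules there is the ordinary adjunction
\[ \Hom_{\cK(C)}(X \ot_A L, I) \cong \Hom_{\cK(C)} \bigl( L, \Hom_A(X, I) \bigr) . \]
As $I$ is K-injective and $L$ is K-projective, this is a bijection
\[ \Phi_X : \Hom_{\cD(C)}(X \Lot_A M, N) \iso
\Hom_{\cD(C)} \bigl( M, \RHom_A(X, N) \bigr) . \]
It is natural in $M$, $N$ and $X$. By (\ref{eqn:rest}) both sides invert
quasi-isomorphisms in $X$, so naturality holds for morphisms of $\cD(A^{\en})$.
The bijection $\Phi_A$ is the identity, and so naturality with respect to
$\rho : P \to A$ reads
\[ \Phi_P \bigl( f \circ (\rho \Lot_A \id_M) \bigr) = \tau_N \circ f
\quad \text{for all } f : M \to N . \]
With $\gamma$ from Theorem \ref{thm:rep}, put
$\Phi(v) := \Phi_P(v \circ \gamma_M)$ for $v : \R\Ga(M) \to N$. This is the
adjunction in (1), and it satisfies $\Phi(f \circ \siR_M) = \tau_N \circ f$,
which is condition (\ref{eqn:mate}).

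The copointed functor $(\R\Ga, \siR)$ is idempotent by Proposition
\ref{prop:idem}. Lemma \ref{lem:univ} and Proposition \ref{prop:formal} now give
(2), (3) and (4). The equivalences are triangulated because $\R\Ga$, $G_{\cT}$,
$\siR$ and $\tau$ are.
\end{proof}

\section{Symmetric Derived Torsion} \label{sec:sym}

In this section we prove Theorem \ref{thm:intro-sym}. The point is that the two
derived torsions solve the same universal problem. No tensor products occur.

We write $\cD^+(C)$ for the subcategory of complexes with bounded below
cohomology. In a bounded below acyclic complex of flasque modules, the cocycle
modules are flasque by ascending induction. Hence {\em Lemma
\ref{lem:shift}\textup{(2)} holds for bounded below $X$, and Proposition
\ref{prop:idem} holds on $\cD^+(C)$, with no assumption on the dimension of
$\cT$}; the proofs are the same, using bounded below injective resolutions.

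For finite dimensional $\cT$ the next lemma corresponds to
\cite[Theorem 3.8]{VY}.

\begin{lem} \label{lem:coh}
Let $\cT$ be weakly stable, and let $M \in \cD(C)$ have all its cohomologies in
$\cT$. If $\cT$ is finite dimensional, or if $M \in \cD^+(C)$, then $\siR_M$ is
invertible.
\end{lem}

\begin{proof}
First, every module $W \in \cT$ is flasque. Indeed, embedding $W$ in an
injective module $E$ gives an exact sequence $0 \to W \to \Ga(E) \to W' \to 0$
inside $\cT$, with flasque middle term. So $\R^1\Ga(W) = 0$ and
$\R^{q+1}\Ga(W) \cong \R^q\Ga(W')$ for $q \geq 1$, and we use induction on $q$.

Take a resolution $M \to I$ as in Section \ref{sec:tors}, bounded below in the
second case. We must show that $N := I / \Ga(I)$ is acyclic. Its cohomologies
$H^i$ lie in $\cT$, since those of $I$ and of $\Ga(I)$ do. By weak stability the
maps $\R^q\Ga(\Ga I^i) \to \R^q\Ga(I^i)$ are all bijective, so
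$\R^q\Ga(N^i) = 0$ for all $q \geq 0$.

Let $Y^i \subseteq Z^i \subseteq N^i$ be the coboundaries and the cocycles. As
$\Ga(Z^i) = 0$, the module $H^i = \Ga(H^i)$ embeds in $\R^1\Ga(Y^i)$. For
$q \geq 1$ we have
\[ \R^q\Ga(Y^i) \cong \R^{q+1}\Ga(Z^{i-1}) \cong \R^{q+1}\Ga(Y^{i-1}) , \]
because $N^{i-1}$ and $H^{i-1}$ are flasque. Thus $H^i$ embeds in
$\R^{1+k}\Ga(Y^{i-k})$ for every $k \geq 0$. Under either hypothesis this module
is zero for large $k$.
\end{proof}

\begin{thm}[Symmetric Derived Torsion] \label{thm:sym}
Let $\cT \subseteq \cM(A)$ and $\cS \subseteq \cM(B^{\op})$ be weakly stable
torsion classes. Let $\cD := \cD(C)$ if both are finite dimensional, and
$\cD := \cD^+(C)$ otherwise. Let $\mathsf{E} \subseteq \cD$ consist of the
complexes whose cohomologies are both $\cT$-torsion and $\cS$-torsion.

If $M \in \cD$ is such that $\R\Ga_{\cT}(M)$ and $\R\Ga_{\cS}(M)$ lie in
$\mathsf{E}$, then there is a unique isomorphism
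\[ \epsilon_M : \R\Ga_{\cT}(M) \iso \R\Ga_{\cS}(M) \]
in $\cD$ with $\siR_{\cS, M} \circ \epsilon_M = \siR_{\cT, M}$. It is functorial
in such $M$.
\end{thm}

\begin{proof}
The preceding results apply to $\cS$ as well, with $(B^{\op}, A^{\op})$ in place
of $(A, B)$. Both derived torsion functors are idempotent on $\cD$. By Lemmas
\ref{lem:coh} and \ref{lem:univ}, any morphism $X \to M$ with $X \in \mathsf{E}$
factors uniquely through $\siR_{\cT, M}$, and also uniquely through
$\siR_{\cS, M}$. So these two morphisms are terminal among morphisms from
objects of $\mathsf{E}$ to $M$. This gives the existence and uniqueness of
$\epsilon_M$.

Given $f : M \to M'$, the morphisms $\epsilon_{M'} \circ \R\Ga_{\cT}(f)$ and
$\R\Ga_{\cS}(f) \circ \epsilon_M$ both factor $f \circ \siR_{\cT, M}$ through
$\siR_{\cS, M'}$. Hence they are equal.
\end{proof}

\begin{rem} \label{rem:sym}
The prototype is a theorem of Van den Bergh \cite[Theorem 4.8]{VdB}. In
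\cite[Theorem 9.7]{VY} both classes are assumed to be quasi-compact and finite
dimensional, and the proof rests on the associativity of the derived tensor
product; so does the version for $\mathbb{Z}$-algebras in
\cite[Section 3.4]{Mi}. As noted in \cite[Remark 9.15]{VY}, this repairs the
proof of \cite[Theorem 1.23]{YZ} only for finite dimensional classes. The
theorem in \cite{YZ} concerns stable classes and bounded below complexes, so it
is contained in Theorem \ref{thm:sym} exactly as originally stated.
\end{rem}

\section{Weakly Proregular Ideals in Commutative Rings} \label{sec:comm}

For completeness we also derive \cite[Theorem 0.3]{VY}. Other short proofs of
closely related criteria appear in \cite[Theorem 2.3]{SS} and \cite{Po}, and we
claim no improvement on these.

In this section $A$ is commutative and $B = \K = A$. Let
$\ba = (a_1, \ldots, a_n)$ be a sequence in $A$, generating the ideal $\fa$, and
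let $\cT_{\fa}$ be the class of modules each of whose elements is killed by a
power of $\fa$. The sequence is {\em weakly proregular} if for each $p \geq 1$
the inverse system $\{ \HH^{-p}(\Kos(A; \ba^i)) \}_{i \geq 1}$ of Koszul
cohomologies of $\ba^i = (a_1^i, \ldots, a_n^i)$ is pro-zero. This means that
each term receives the zero transition map from some later term.

\begin{thm} \label{thm:wpr}
The sequence $\ba$ is weakly proregular if and only if $\cT_{\fa}$ is weakly
stable.
\end{thm}

\begin{proof}
For an injective module $I$ put
\[ K_I := \varinjlim_i \Hom_A \bigl( \Kos(A; \ba^i), I \bigr) \cong
\bigl( A \to A[a_1^{-1}] \bigr) \ot_A \cdots \ot_A
\bigl( A \to A[a_n^{-1}] \bigr) \ot_A I . \]
Then $\HH^p(K_I) \cong \varinjlim_i \Hom_A(\HH^{-p}(\Kos(A; \ba^i)), I)$. This
limit vanishes for all $I$ precisely when the inverse system is pro-zero; for
necessity, consider an embedding of the $i$-th term into an injective module.
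Since $\HH^0(K_I) = \Ga(I)$, we get Grothendieck's criterion: $\ba$ is weakly
proregular if and only if $K_I \cong \Ga(I)$ in $\cD(A)$ for every injective
$I$.

We have $K_I^0 = I$. For $p \geq 1$, the module $K_I^p$ is a finite direct sum
of modules $W$, on each of which some $a_j$ acts bijectively. Then $a_j$ acts
bijectively on the torsion module $\R^q\Ga(W)$, which must be zero for all
$q \geq 0$. So $K_I$ is a bounded complex of flasque modules, and
\[ \R\Ga(K_I) \cong \Ga(K_I) = \Ga(I) . \]

If $\ba$ is weakly proregular, this says that $\R\Ga(\Ga I) \cong \Ga(I)$, so
$\Ga(I)$ is flasque. Conversely, suppose $\cT_{\fa}$ is weakly stable. Inverting
any $a_j$ makes $K_I$ contractible, so its cohomologies lie in $\cT_{\fa}$.
Lemma \ref{lem:coh} gives $K_I \cong \R\Ga(K_I) \cong \Ga(I)$.
\end{proof}

\end{document}
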